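\documentclass[12pt, reqno]{amsart}

\usepackage[a4paper, centering, total={170mm,240mm}]{geometry}
\usepackage{amssymb,latexsym}
\usepackage{palatino}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=purple, urlcolor=blue]{hyperref}

\def\R{{\mathbb R}}
\def\F{\mathcal{F}}
\def\Lip{\operatorname{Lip}}
\def\Ker{\operatorname{Ker}}
\def\id{\mathrm{id}}

\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{lem}[prop]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{\it Remark}

\begin{document}

\title[Free spaces of quasi-trees via a telescoping sum]{{\bf\Large Lipschitz free spaces of quasi-trees via a telescoping sum}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vergara's theorem that countably infinite simplicial quasi-trees have Lipschitz free space isomorphic to $\ell^1$. Any quasi-isometry to a tree factors the identity of the free space through $\ell^1$, by means of a telescoping sum, and Pe\l czy\'nski's decomposition method does the rest. The proof applies to every countably infinite, uniformly discrete quasi-tree. We also use it to recover uniformly Lipschitz affine actions on $\ell^1$.
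\end{abstract}

\begingroup
\def\uppercasenonmath#1{}
\let\MakeUppercase\relax
\maketitle
\endgroup

\section{{\bf Introduction}}

Many groups that cannot act properly by isometries on $\ell^1$ do act properly on it by uniformly Lipschitz affine maps. Dru\c{t}u and Mackay \cite{DruMac} constructed such actions for residually finite hyperbolic groups and for mapping class groups. Gartland \cite{Gar} treated all hyperbolic groups by a different method: the isometries of a metric space $X$ extend to its Lipschitz free space $\F(X)$, so it is enough to find a suitable $X$ with $\F(X)$ isomorphic to $\ell^1$. This method has recently been applied to all finitely generated groups with Property A \cite{GaVeZh}.

The spaces $X$ used for these groups are locally finite, whereas the quasi-trees that arise in geometric group theory usually are not. Vergara \cite[Theorem 1.1]{Ver} identified the free space of every countable simplicial quasi-tree, locally finite or not. The purpose of this note is to give a short proof of his theorem, which we state in a slightly more general form.

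\begin{thm}\label{Thm_main}
Let $X$ be a countably infinite, uniformly discrete metric space which is quasi-isometric to a tree. Then $\F(X)$ is isomorphic to $\ell^1$. In particular, this holds for the vertex set of any countably infinite simplicial quasi-tree.
\end{thm}

The proof in \cite{Ver} passes to the $\R$-tree constructed by Kerr \cite{Ker}, locates its branching points, and splits $\F(X)$ into two summands. One is identified by Godard's theorem \cite{God}, and the other by computing its dual and using the uniqueness of the predual of $\ell^\infty$. We need none of these steps. Let $g:X\to T$ be any quasi-isometry to a tree, with coarse inverse $h$, and let $t_0,\ldots,t_n$ be the geodesic from a root to $g(x)$. Then
\begin{align}\label{telescope}
\delta_x-\delta_{h(t_0)}=\big(\delta_x-\delta_{h(g(x))}\big)+\sum_{k=1}^n\big(\delta_{h(t_k)}-\delta_{h(t_{k-1})}\big).
\end{align}
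The terms on the right are uniformly bounded in $\F(X)$, and the list of terms that occur is a Lipschitz function of $x$ with values in $\ell^1$. This says that $\F(X)$ is complemented in $\ell^1$, and a classical theorem of Pe\l czy\'nski \cite{Pel} concludes. The case of that theorem that we need takes only a few lines, and we prove it too.

The ingredients have precedents. Recording a vertex of a tree by its geodesic to the root underlies Godard's work \cite{God}, and Gartland \cite{Gar} also identifies free spaces by first showing that they are complemented in an $L^1$ space. The first term on the right of \eqref{telescope} amounts to attaching a leaf to $T$ at $g(x)$, a device used in \cite{GeoMol} and \cite[Lemma 2.3]{GarZhe} to make quasi-isometries injective. Closest in spirit is the argument by which H\'ajek and Novotn\'y \cite{HajNov} compare the free spaces of two nets in a metric space, splitting off $\ell^1$ summands and then absorbing them.

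One can also assemble other proofs of Vergara's theorem from these works. One may realise $X$ and $T$ as nets in a common space and apply \cite{HajNov}. Alternatively, one may build a tree that is bi-Lipschitz equivalent to the graph $X$, by adding leaves and contracting subtrees as Georgakopoulos and Molinari do \cite{GeoMol}, or by the layering partitions used for finite graphs in \cite{CDNRV}. Each route ends by computing the free space of a tree, and the last two have the merit of producing an explicit basis. What \eqref{telescope} saves is the intermediate work: we construct no new metric space or tree, and we never have to identify a kernel or a quotient.

Since Theorem \ref{Thm_main} does not require a graph, it can be applied directly to orbits. This shortens the passage to group actions, which in \cite{Ver} goes through auxiliary Cayley graphs and induced actions.

\begin{thm}[Vergara]\label{Thm_act}
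Let $X=X_1\times\cdots\times X_N$ be a product of quasi-trees, with the sum metric $d$, and let $o\in X$. Let $G$ be a finitely generated group acting isometrically on $X$, with a finite-index subgroup that acts factor by factor. Then there are a uniformly Lipschitz affine action $\sigma$ of $G$ on $\ell^1$ and a constant $C>0$ such that
\begin{align*}
\frac{1}{C}\,d(s\cdot o,o)-C\leq\|\sigma(s)0\|_1\leq C\,d(s\cdot o,o)+C,\quad\forall s\in G.
\end{align*}
\end{thm}

The finite-index subgroup is not assumed in \cite[Theorem 1.2]{Ver}, but obtained from a result of Button \cite[Proposition 10.5]{But}: it exists for every isometric action on a finite product of connected graphs, viewed as geodesic spaces. We have nothing to add to that step. Together with it, Theorem \ref{Thm_act} recovers \cite[Corollary 1.3]{Ver}: groups with Property (QT) in the sense of \cite{BeBrFu} have uniformly Lipschitz affine actions on $\ell^1$ whose orbit maps are quasi-isometric embeddings.

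Section \ref{S_prelim} fixes our conventions, and Section \ref{S_free} recalls what we need about free spaces. We prove Theorem \ref{Thm_main} in Section \ref{S_proof}, and Theorem \ref{Thm_act} in Section \ref{S_act}.

\section{{\bf Preliminaries}}\label{S_prelim}

\subsection{Quasi-trees}
We identify a connected graph with its set of vertices, endowed with the edge-path distance. No graph is assumed to be locally finite. A metric space $(X,d)$ is a \emph{quasi-tree} if there are a tree $T$, a constant $A\geq1$, and a map $g:X\to T$ such that
\begin{align}\label{qi}
\frac{1}{A}d(x,y)-A\leq d_T(g(x),g(y))\leq A\,d(x,y)+A,\quad\forall x,y\in X,
\end{align}
and every vertex of $T$ is at distance at most $A$ from a point of $g(X)$. A \emph{simplicial quasi-tree} is a connected graph which is a quasi-tree. A metric space is \emph{uniformly discrete} if its non-zero distances are bounded away from $0$, as is the case for graphs.

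\subsection{Group actions}
An affine action $\sigma$ of $G$ on a Banach space is \emph{uniformly Lipschitz} if $\sup_{s\in G}\Lip(\sigma(s))<\infty$. A group acts \emph{factor by factor} on $X_1\times\cdots\times X_N$ if it acts isometrically on each $X_i$, and its action on the product is the diagonal one.

\subsection{Complemented subspaces of $\ell^1$}
Banach spaces are real, $E\approx F$ means that $E$ and $F$ are isomorphic, and $(e_i)_{i\in I}$ is the unit vector basis of $\ell^1(I)$. Every bounded family $(v_i)_{i\in I}$ in a Banach space $E$ defines a bounded operator $\ell^1(I)\to E$ by $e_i\mapsto v_i$. If $U:E\to F$ and $V:F\to E$ are bounded operators with $VU=\id_E$, then $UV$ is a projection whose range is isomorphic to $E$, and $F\approx E\oplus\Ker(V)$.

\begin{thm}[Pe\l czy\'nski {\cite{Pel}}]\label{Thm_Pel}
Every infinite-dimensional complemented subspace of $\ell^1$ is isomorphic to $\ell^1$.
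\end{thm}

\section{{\bf Lipschitz free spaces}}\label{S_free}

Let $(X,d)$ be a metric space with a base point $o$. Write $\Lip_o(X)$ for the space of Lipschitz functions $f:X\to\R$ with $f(o)=0$, normed by the Lipschitz constant, and $\delta_x\in\Lip_o(X)^*$ for the evaluation at $x$. The \emph{Lipschitz free space} $\F(X)$ is the closed linear span of these evaluations. We have $\delta_o=0$ and $\|\delta_x-\delta_y\|=d(x,y)$. The vectors $\delta_x$ with $x\neq o$ are linearly independent, so $\F(X)$ is infinite-dimensional exactly when $X$ is infinite. We will use the standard universal property of $\F(X)$.

\begin{lem}\label{Lem_univ}
Let $E$ be a Banach space, and let $u:X\to E$ be a Lipschitz map with $u(o)=0$. There is an operator $U:\F(X)\to E$ of norm at most $\Lip(u)$ such that $U\delta_x=u(x)$ for all $x\in X$.
\end{lem}
\begin{proof}
For $\varphi$ in the unit ball of $E^*$, the function $\varphi\circ u$ has norm at most $\Lip(u)$ in $\Lip_o(X)$. Taking the supremum over $\varphi$, we get $\|\sum a_xu(x)\|\leq\Lip(u)\|\sum a_x\delta_x\|$ for every finitely supported family of scalars $(a_x)$.
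\end{proof}

\section{{\bf The Lipschitz free space of a quasi-tree}}\label{S_proof}

\begin{proof}[Proof of Theorem \ref{Thm_main}]
Rescaling the metric, we may assume that $d(x,y)\geq1$ whenever $x\neq y$. Let $g:X\to T$ and $A$ be as in \eqref{qi}, and root $T$ at $r=g(o)$. For each $t\in T$, choose $h(t)\in X$ with $d_T(g(h(t)),t)\leq A$, taking $h(r)=o$. For $t\neq r$, let $t^-$ be the neighbour of $t$ in the direction of $r$. The first inequality in \eqref{qi} gives
\begin{align}\label{short}
d(x,h(g(x)))\leq 4A^2,\qquad d(h(t),h(t^-))\leq 4A^2,
\end{align}
because the images under $g$ of these pairs are at distance at most $A$ and $2A+1$ respectively.

Let $P_x$ be the set of vertices other than $r$ on the geodesic from $r$ to $g(x)$, and let $I$ be the countably infinite set $X\sqcup\bigcup_{x\in X}P_x$. Define $u:X\to\ell^1(I)$ by
\begin{align*}
u(x)=e_x-e_o+\sum_{t\in P_x}e_t.
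\end{align*}
Since $T$ is a tree, the symmetric difference of $P_x$ and $P_y$ has $d_T(g(x),g(y))$ elements. Hence, for $x\neq y$,
\begin{align*}
\|u(x)-u(y)\|_1=2+d_T(g(x),g(y))\leq(2+2A)\,d(x,y).
\end{align*}
As $u(o)=0$, Lemma \ref{Lem_univ} gives a bounded operator $U:\F(X)\to\ell^1(I)$ with $U\delta_x=u(x)$. In the other direction, by \eqref{short}, the formulas
\begin{align*}
Ve_x=\delta_x-\delta_{h(g(x))},\qquad Ve_t=\delta_{h(t)}-\delta_{h(t^-)}
\end{align*}
define a bounded operator $V:\ell^1(I)\to\F(X)$. We have $Ve_o=0$ and, for every $x\in X$,
\begin{align*}
VU\delta_x=\delta_x-\delta_{h(g(x))}+\sum_{t\in P_x}\big(\delta_{h(t)}-\delta_{h(t^-)}\big)=\delta_x-\delta_{h(r)}=\delta_x.
\end{align*}
Thus $VU=\id$, and $\F(X)$ is isomorphic to a complemented subspace of $\ell^1$. It is infinite-dimensional, so $\F(X)\approx\ell^1$ by Theorem \ref{Thm_Pel}.
\end{proof}

\begin{rmk}\label{Rmk_Pel}
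The appeal to Theorem \ref{Thm_Pel} can be replaced by the following direct argument, which is Pe\l czy\'nski's decomposition method. Put $F=\F(X)$, and write $\ell^1(E)$ for the $\ell^1$ sum of countably many copies of a space $E$. We have shown that $\ell^1\approx F\oplus Z$, where $Z=\Ker(V)$. Therefore
\begin{align*}
\ell^1\approx\ell^1(\ell^1)\approx\ell^1(F)\oplus\ell^1(Z)\approx F\oplus\ell^1(F)\oplus\ell^1(Z)\approx F\oplus\ell^1.
\end{align*}
It remains to see that $F\approx W\oplus\ell^1$ for some $W$, since then $F\oplus\ell^1\approx W\oplus\ell^1\oplus\ell^1\approx F$. This holds for every infinite metric space \cite{CuDoWo}, and it is immediate in our case.

Join two distinct points of $X$ when their distance is at most $4A^2$. By \eqref{short}, the resulting graph is connected. Divide $X\setminus\{o\}$ into two classes according to the parity of the distance to $o$ in this graph, and let $M$ be an infinite class. Each $x\in M$ has a neighbour $x'$ one step closer to $o$, and $x'\notin M$. Define $J:\ell^1(M)\to F$ by $Je_x=\delta_x-\delta_{x'}$. The map sending $x$ to $e_x$ if $x\in M$, and to $0$ otherwise, is $2$-Lipschitz, so Lemma \ref{Lem_univ} extends it to $K:F\to\ell^1(M)$. Then $KJ=\id$, and $F\approx\Ker(K)\oplus\ell^1$.
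\end{rmk}

\section{{\bf Uniformly Lipschitz actions on $\ell^1$}}\label{S_act}

As in \cite{Gar} and \cite{Ver}, we extend isometries to free spaces and then transport the resulting action to $\ell^1$.

\begin{proof}[Proof of Theorem \ref{Thm_act}]
Let $Y=G\cdot o$. If $Y$ is finite, the trivial action works, so assume that $Y$ is infinite. Let $d_i$ be the metric of $X_i$, and let $\mathcal{P}$ be the set of metrics on $Y$ of the form
\begin{align*}
\rho(x,y)=1+d_i\big((s\cdot x)_i,(s\cdot y)_i\big)\quad(x\neq y),
\end{align*}
where $s\in G$ and $1\leq i\leq N$. The group $G$ permutes $\mathcal{P}$ by $(s\rho)(x,y)=\rho(s^{-1}\cdot x,s^{-1}\cdot y)$. This set is finite because a finite-index subgroup of $G$ acts factor by factor.

Each $(Y,\rho)$ is countable and uniformly discrete, and we claim that it is a quasi-tree. Since $X_i$ is a quasi-tree, there is a map $g$ from $(Y,\rho)$ to a tree satisfying \eqref{qi}. Let $S$ be a finite symmetric generating set of $G$, and consider the geodesics from $g(t\cdot o)$ to $g(ta\cdot o)$, for $t\in G$ and $a\in S$. Their union is a subtree containing $g(Y)$. Their lengths are bounded, because $\rho(t\cdot o,ta\cdot o)\leq1+d(o,a\cdot o)$. Hence every vertex of this subtree is within bounded distance of $g(Y)$, which proves the claim. By Theorem \ref{Thm_main}, the finite $\ell^1$ sum
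\begin{align*}
E=\bigoplus_{\rho\in\mathcal{P}}\F(Y,\rho)
\end{align*}
is isomorphic to $\ell^1$.

Every $s\in G$ is an isometry from $(Y,\rho)$ to $(Y,s\rho)$. Applying Lemma \ref{Lem_univ} to $y\mapsto\delta_{s\cdot y}-\delta_{s\cdot o}$, and then translating by $\delta_{s\cdot o}$, we obtain a $1$-Lipschitz affine map $\F(Y,\rho)\to\F(Y,s\rho)$ that sends $\delta_y$ to $\delta_{s\cdot y}$. This property determines the map, since the affine span of the $\delta_y$ is dense. These maps therefore compose according to the group law, and they define an isometric affine action $\tau$ of $G$ on $E$. Moreover, $\|\tau(s)0\|=\sum_{\rho\in\mathcal{P}}\rho(s\cdot o,o)$, so
\begin{align*}
\frac{1}{N}\,d(s\cdot o,o)\leq\|\tau(s)0\|\leq|\mathcal{P}|\,\big(1+d(s\cdot o,o)\big),\quad\forall s\in G.
\end{align*}
Conjugating $\tau$ by an isomorphism $E\to\ell^1$ gives the required action $\sigma$.
\end{proof}

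\end{document}
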